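\documentclass[preprint,amsmath,amsfonts,aps]{revtex4-2}

\begin{document}

\title{The liquid-vapor interface of an ionic fluid in the inhomogeneous mean-spherical approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We formulate a density-functional theory for the liquid-vapor interface of the restricted primitive model in which the mean-spherical approximation (MSA) is imposed on the inhomogeneous fluid itself. The electrostatic free energy is the maximum of a strictly concave functional, contains no weight function or reference density, and reduces to the MSA energy-route result in bulk. It removes both defects left open by Groh, Evans, and Dietrich. Density correlations decay exponentially, rather than as $r^{-6}$, in every stable noncritical state, and the low-density correlation length has the exact amplitude, rather than one too large by $\sqrt{14}$. We obtain the square-gradient coefficient at all densities and temperatures as a positive rational function of the MSA screening parameter. For small $t=1-T/T_c$ the interfacial width is $1.46\,a\,t^{-1/2}$ and the surface tension is $0.388\,k_BT_c\,t^{3/2}/a^2$, where $a$ is the ionic diameter. Both are three times smaller than the values obtained with homogeneous pair correlations and the same equation of state. We also derive the leading asymmetry of the profile and an upper bound on the surface tension at all temperatures.
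\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interface between the coexisting liquid and vapor of the restricted primitive model (RPM), a neutral mixture of positive and negative hard spheres of one size. The mean electric field vanishes at this interface, so its cohesion is due entirely to charge correlations. A density-functional theory (DFT) must therefore describe how the screening clouds deform in a density gradient.

The first treatment, by Telo da Gama, Evans, and Sluckin \cite{GT}, used a square-gradient expansion. It could not be based on the mean-spherical approximation (MSA) \cite{WL,Blum}, whose bulk density correlations are those of uncharged spheres and give a negative gradient coefficient. Groh, Evans, and Dietrich (GED) \cite{GED} instead inserted the bulk MSA pair function, taken at a mean density, into the exact coupling-constant formula. Their nonlocal functional has the MSA equation of state, but they identified two defects which they left unresolved:
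\begin{itemize}
\item Density correlations decay as $r^{-6}$ and the profiles acquire algebraic tails, although the decay should be exponential.
\item As the density tends to zero, the second moment correlation length exceeds the exact result \cite{LF,BF} by a factor $\sqrt{14}$.
\end{itemize}
Omitting the coupling-constant integration (their MSA1) cures the first defect. However, it violates the Debye-H\"uckel limiting law and still leaves a factor $\sqrt7$ in the second.

Other theories meet some of these requirements. The generalized Debye-H\"uckel theory of Lee and Fisher \cite{LF} has the exact low-density correlation length, but rests on Debye-H\"uckel thermodynamics, as does the square-gradient study of Weiss and Schr\"oer \cite{WS}. Patrykiejew, Soko{\l}owski, and Pizio \cite{PSP} keep the MSA equation of state and find exponential tails numerically, using a prescribed weight function \cite{Gillespie}. Random-phase and Gaussian fluctuation functionals \cite{FM,AW} do compute inhomogeneous screening, and Agrawal and Wang \cite{AW} report good agreement with simulated surface tensions \cite{sim}. These theories use point or smeared charges and do not impose the core condition on the charge correlations. Neural functionals \cite{BC,Cheng} are accurate but require simulation data. We know of no functional that has been shown to combine the MSA equation of state, exponential decay, and the exact low-density correlation length.

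Here we show that all three follow if the MSA closure is applied to the inhomogeneous fluid. The ingredients are not new. The variational form of the closure is the optimized random-phase construction of Andersen and Chandler \cite{AC}, whose convexity has been used to prove uniqueness in bulk \cite{Pastore}. Inhomogeneous versions have been considered for charged walls \cite{BHL,Frusawa}. Our contribution is the analysis of the resulting density response. In particular we find its gradient coefficient in closed form, Eq.~(\ref{K}), and prove its stability at all wave numbers.

Section~\ref{sec:dft} defines the functional. Section~\ref{sec:bulk} derives its bulk correlations, Sec.~\ref{sec:int} applies them to the interface, and Sec.~\ref{sec:sum} collects the results and their limitations.

\section{Density-functional theory with inhomogeneous pair correlations}
\label{sec:dft}

The ions have charges $\pm e$ and diameter $a$, and the dielectric constant is $\epsilon$. Lengths are measured in units of $a$ and free energies in units of $k_BT$. We write $\ell=e^2/(\epsilon k_BTa)=1/T^*$ and $v(r)=\ell/r$, and we call the region $|{\bf r}-{\bf r}'|<1$ the core. As in Ref.~\cite{GED}, we consider charge-symmetric profiles $\rho_+=\rho_-=\rho/2$ and treat the hard spheres locally:
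\begin{equation}
\Omega[\rho]=\int d^3r\,[f_{HS}(\rho({\bf r}))-\mu\rho({\bf r})]+\Phi[\rho].
\end{equation}
Here $f_{HS}$ includes the ideal gas term and has the Carnahan-Starling pressure $\rho Z$, with $Z=(1+\eta+\eta^2-\eta^3)/(1-\eta)^3$ and $\eta=\pi\rho/6$. The electrostatic part is
\begin{equation}\label{charging}
\Phi[\rho]=\frac12\int_0^1 d\alpha\int d^3r\,d^3r'\,\rho({\bf r})\rho({\bf r}')\,v(|{\bf r}-{\bf r}'|)\,h_D({\bf r},{\bf r}';\alpha),
\end{equation}
where $h_D=(h_{++}-h_{+-})/2$ is taken at coupling $\alpha\ell$. GED replace $h_D$ by a bulk function. We determine it, at each coupling, from
\begin{align}
h_D({\bf r},{\bf r}')&=c_D({\bf r},{\bf r}')+\int d^3r''\,c_D({\bf r},{\bf r}'')\rho({\bf r}'')h_D({\bf r}'',{\bf r}'),\label{OZ}\\
h_D&=0\ \text{ inside the core},\qquad c_D=-v\ \text{ outside it}.\label{closure}
\end{align}

These equations have exactly one solution with positive charge fluctuations, for any bounded density of bounded support. To see this, consider the real symmetric square-integrable kernels $A$ on the support of $\rho$ such that $1+A>0$ and
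\begin{equation}\label{constraint}
A({\bf r},{\bf r}')=\sqrt{\rho({\bf r})\rho({\bf r}')}\;v(|{\bf r}-{\bf r}'|)\quad\text{outside the core}.
\end{equation}
This set is convex. It is not empty, since it contains the full Coulomb kernel. On it,
\begin{equation}
\Psi(A)=\tfrac12{\rm Tr}[\ln(1+A)-A]=\tfrac12\sum_i[\ln(1+\lambda_i)-\lambda_i]
\end{equation}
is strictly concave, where the $\lambda_i$ are the eigenvalues of $A$. A lower bound on $\Psi$ bounds $\sum_i\lambda_i^2$ and keeps the $\lambda_i$ away from $-1$. The sets $\{\Psi\ge{\rm const}\}$ are thus bounded, closed, and convex, hence weakly compact. Therefore $\Psi$ has a unique maximum, which is its only stationary point.

The variation of $\Psi$ is $\delta\Psi=\frac12{\rm Tr}(H\,\delta A)$, with $H=(1+A)^{-1}-1$. Stationarity therefore means that $H$ vanishes in the core. With $A=-\sqrt\rho\,c_D\sqrt\rho$ and $H=\sqrt\rho\,h_D\sqrt\rho$, these conditions are precisely Eqs.~(\ref{OZ}) and (\ref{closure}).

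When $\ell$ or $\rho$ is varied, only the prescribed part (\ref{constraint}) of $A$ contributes to $\delta\Psi$. Varying the coupling reproduces the integrand of Eq.~(\ref{charging}), so that
\begin{equation}\label{Phi}
\Phi[\rho]=\max_A\Psi(A).
\end{equation}
Varying the density gives the Euler-Lagrange equation
\begin{equation}\label{EL}
f_{HS}'(\rho({\bf r}))+\frac12\int d^3r'\,\rho({\bf r}')\,v(|{\bf r}-{\bf r}'|)\,h_D({\bf r},{\bf r}')=\mu .
\end{equation}
It involves only the fully charged fluid. The long screening lengths at small $\alpha$, which cause the algebraic tails of Ref.~\cite{GED}, do not appear.

\section{Bulk phase diagram and density correlations}
\label{sec:bulk}

\subsection{Equation of state}

For the infinite uniform fluid all traces are taken per unit volume, and Eqs.~(\ref{OZ}) and (\ref{closure}) reduce to the ordinary MSA \cite{WL,Blum}. We define
\begin{equation}
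\kappa=\sqrt{4\pi\ell\rho}=2\Gamma(1+\Gamma),\qquad
D=\rho\,\partial_\rho=\theta\,\Gamma\partial_\Gamma,\qquad
\theta=\frac{1+\Gamma}{2(1+2\Gamma)} .
\end{equation}
The free energy density is $f=f_{HS}+f_{el}$ with $f_{el}=-\Gamma^3(2+3\Gamma)/3\pi$. Hence
\begin{equation}\label{eos}
p=\rho Z-\frac{\Gamma^3}{3\pi},\qquad
\rho^2f''=\rho\,\frac{d(\eta Z)}{d\eta}-\frac{\theta\Gamma^3}{\pi}.
\end{equation}
The phase diagram is that of the MSA version of Ref.~\cite{GED}. Its critical point lies at $\Gamma_c=0.5055$, $\rho_c=0.01449$, $T_c^*=0.0786$.

Let $G(r)=-\rho h_D(r)$. Let $S(q)=1-\hat G(q)$ be the charge structure factor, and let $U=1/S-1=-\rho\hat c_D$. The known solution is
\begin{gather}
\frac1{S(q)}=|Q(q)|^2,\qquad Q(q)=\frac{P(iq)}{(iq)^2},\qquad
\int_0^\infty dr\,e^{-sr}rG(r)=\frac{\Gamma^2}{\pi}e^{-s}Y(s),\label{MSA}\\
Y(s)=\frac{s}{P(s)},\qquad P(s)=P_0(s)-2\Gamma^2e^{-s},\qquad P_0(s)=s^2+2\Gamma s+2\Gamma^2 .\nonumber
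\end{gather}
We have $P_0(s)P_0(-s)=s^4+4\Gamma^4$, and $|P_0|$ increases with ${\rm Re}\,s\ge0$. So the only zero of $P$ in the closed right half plane is the simple one at the origin. All other zeros have ${\rm Re}\,s\le-\alpha_0<0$, and $G$ decays with the rate $\alpha_0$.

Two formulas will be used repeatedly:
\begin{align}
\kappa Y(s)&=1-\frac{1-\Gamma}{2\Gamma}s+\left[\frac{(1-\Gamma)^2}{4\Gamma^2}-\frac{\Gamma}{6(1+\Gamma)}\right]s^2+O(s^3),\label{Taylor}\\
Y(-s)&=-\frac{P_0(s)}{s^3}-\frac{2\Gamma^2e^sP(s)}{s^3P(-s)}.\label{reflect}
\end{align}
As a first application we evaluate $\int Y(s)Y(-s)\,ds/2\pi i$ on a line just to the left of the imaginary axis. The last term of Eq.~(\ref{reflect}) cancels the poles of $Y$, and its contribution vanishes when the contour is closed to the left. Closing to the right in the other term gives ${\rm Res}_{s=0}(P_0Y/s^3)$. By Parseval's theorem,
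\begin{equation}\label{norm}
\|G\|^2=\int d^3r\,G^2=\frac{\Gamma^3C}{3\pi(1+\Gamma)^2},\qquad C=(1+\Gamma)^3+2 .
\end{equation}

\subsection{Direct correlation function}

Let $c_{el}=-\delta^2\Phi/\delta\rho\,\delta\rho$ and $M(k)=-\rho^2\hat c_{el}(k)$. The density structure factor $S_\rho$ is given by
\begin{equation}
N(k)\equiv\frac{\rho}{S_\rho(k)}=\rho\,\frac{d(\eta Z)}{d\eta}+M(k),\qquad M(0)=-\frac{\theta\Gamma^3}{\pi}.
\end{equation}
We write $\int_q=\int d^3q/(2\pi)^3$. A subscript $\pm$ means that a function of wave number is evaluated at $|{\bf q}\pm{\bf k}/2|$.

Put $\rho({\bf r})=\rho[1+\varepsilon({\bf r})]^2$ with $\varepsilon=\sqrt2\,\varepsilon_0\cos{\bf k}\cdot{\bf r}$. Outside the core, $A$ changes by $A_1=\rho v(\varepsilon+\varepsilon')$ at first order and by $A_2=\rho v\varepsilon\varepsilon'$ at second order, where $\varepsilon'=\varepsilon({\bf r}')$. The second-order change of $\Psi$ is
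\[
-\tfrac12{\rm Tr}(GA_2)-\tfrac14{\rm Tr}(SA_1SA_1).
\]
The core part of $A_2$ drops out because $G$ vanishes there.

Only the Fourier component of $A_1$ that is driven by the constraint is nonzero at the maximum. Thus $A_1$ equals $\sqrt2\,\varepsilon_0\cos[{\bf k}\cdot({\bf r}+{\bf r}')/2]$ times a function of ${\bf r}-{\bf r}'$. The transform of this function is $U_++U_-+2\hat\psi$, where $\psi$ is an arbitrary real even function supported in the unit ball.

The same second-order change equals $\varepsilon_0^2[\rho f_{el}'+2M(k)]$ per unit volume. By Eq.~(\ref{EL}), $\rho f_{el}'=-\frac12\int d^3r\,\rho vG$. Therefore
\begin{equation}\label{M1}
M(k)=\frac14\int d^3r\,\rho vG\,(1-\cos{\bf k}\cdot{\bf r})-\frac18\min_\psi\int_qS_+S_-(U_++U_-+2\hat\psi)^2 .
\end{equation}
If $W(q)$ is the transform of any function that equals $\rho v$ outside the core, the first term can be written as
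\begin{equation}\label{W}
\frac18\int_q(S_--S_+)(W_+-W_-).
\end{equation}
Choosing $W=U$, and using $SU=\hat G$ and $\int_q\hat\psi\,\hat G_\pm=0$, we obtain
\begin{align}
M(k)&=-\frac12\int_q\hat G_+\hat G_-+\max_\psi\int_q\left[\hat\psi\,\hat G_+\hat G_--\tfrac12\hat\psi^2S_+S_-\right]\nonumber\\
&=-\frac12\int d^3r\,G^2e^{i{\bf k}\cdot{\bf r}}+\frac12\langle b_k,T_k^{-1}b_k\rangle .\label{M2}
\end{align}
Here $b_k$ is the inverse transform of $\hat G_+\hat G_-$, restricted to the unit ball. The operator $T_k$ is the multiplier $S_+S_-$, restricted to functions on that ball, and the bracket is bilinear.

For real $k$, $T_k$ has a positive lower bound that does not depend on $k$. Indeed, $S$ is bounded below outside any small ball around $q=0$. Since $|\hat\psi|^2\le\frac{4\pi}3\|\psi\|^2$, two sufficiently small balls around $\pm{\bf k}/2$ carry less than half of $\|\psi\|^2$.

For complex $k$, the functions $\hat G_\pm$ are analytic if $|{\rm Im}\,k|<2\alpha_0$. In any narrower strip they have bounded derivatives and decay as the inverse square of their argument. Thus $T_k$ remains uniformly invertible in some strip $|{\rm Im}\,k|\le\nu$ with $\nu>0$. In this strip the last term of Eq.~(\ref{M2}) is analytic and of order $\|b_k\|^2=O(|k|^{-4})$. Shifting the contour of the inverse transform gives
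\begin{equation}\label{cdecay}
c_{el}(r)=\tfrac12h_D(r)^2+O(e^{-\nu r})
\end{equation}
at every density and temperature. The term $h_D^2/2$ is familiar from the hypernetted-chain analysis of Ref.~\cite{Ennis}. There is no $r^{-6}$ tail.

\subsection{Square-gradient coefficient}

We define $K$ by $M(k)=M(0)+\rho^2Kk^2+O(k^4)$. For slowly varying densities the gradient term of the free energy density is then $\frac12K(\nabla\rho)^2$.

At $k=0$ the optimal function is $\hat\psi=DU-U$. It is supported in the core because $\rho v$ is linear in $\rho$. It is stationary because $\hat G^2-\hat\psi S^2=\hat G-D\hat G$ has no part in the core.

For general $k$ we use the trial function defined by
\[
U_++U_-+2\hat\psi=DU_++DU_- .
\]
This gives a lower bound on $M(k)$. Everything is analytic and even in $k$, so the trial function differs from the optimal one by $O(k^2)$. By stationarity the bound is exact up to $O(k^4)$.

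In Eq.~(\ref{W}) we now choose $W=4|DQ|^2$. This is allowed because $Q-\kappa/iq$ is the Fourier transform of a distribution on $[0,1]$ and $D\kappa=\kappa/2$. Hence $W-\kappa^2/q^2$ is an even entire function of exponential type at most one. By the Paley-Wiener theorem its three-dimensional transform vanishes outside the core.

Define $m=\Gamma\partial_\Gamma\ln Q=m_R+im_I$ and $V=-m_I/S$. Then $DU=2\theta m_R/S$ and $W=4\theta^2|m|^2/S$. Inserting these in Eqs.~(\ref{M1}) and (\ref{W}), and using the case $k=0$, which gives $M(0)=-2\theta^2\int_qm_R^2$, we find
\begin{equation}\label{M3}
M(k)-M(0)\ge\frac{\theta^2}2\int_q\left[S_+S_-(V_+-V_-)^2+{\rm Re}\,(m_+-m_-)^2\right].
\end{equation}

The function $V$ is elementary. With $\tau=2\Gamma/q$, $n=\sin(q/2)$, and $E=\cos(q/2)+\tau n$, Eq.~(\ref{MSA}) reads $e^{iq/2}Q=E+i(n-\tau E)$. It follows that
\begin{equation}\label{V}
V=\tau(n^2+E^2)=\frac{2\Gamma}q\left[1+2\Gamma\,{\rm sinc}\,q+\Gamma^2{\rm sinc}^2\frac q2\right],
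\end{equation}
where ${\rm sinc}\,x=\sin x/x$.

To simplify Eq.~(\ref{M3}) we use the variables $q_{1,2}=|{\bf q}\pm{\bf k}/2|$, for which
\[
\int_q=\frac1{4\pi^2k}\iint_{\cal D}q_1q_2\,dq_1dq_2,\qquad
{\cal D}:\ |q_1-q_2|\le k\le q_1+q_2 .
\]
At fixed $q_1-q_2$, the function $q_1q_2(m_1-m_2)^2$ is analytic in the lower half plane and decays as $q_1^{-2}$. Its integral over the whole strip $|q_1-q_2|\le k$ therefore vanishes. This strip consists of ${\cal D}$, of $-{\cal D}$, which gives the complex conjugate, and of the square $|q_1\pm q_2|\le k$. On the square only the product of the odd parts $im_I$ survives. Thus
\begin{gather}
M(k)-M(0)\ge\frac{\theta^2}{8\pi^2k}(I_+-I_-),\label{Ipm}\\
I_+=\iint_{\cal D}q_1q_2S_1S_2(V_1-V_2)^2,\qquad
I_-=4\iint_{\substack{q_1,q_2>0\\ q_1+q_2<k}}q_1q_2\,S_1V_1\,S_2V_2 .\nonumber
\end{gather}
Since $SV=O(q)$, we have $I_-=O(k^6)$. Expanding the first term of Eq.~(\ref{M3}) then gives a manifestly positive result:
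\begin{equation}\label{Kint}
\rho^2K=\frac{\theta^2}{12\pi^2}\int_0^\infty dq\,[qS(q)V'(q)]^2 .
\end{equation}

This integral can be done exactly. Let
\[
R(s)=s^2+(2+3\Gamma)s+\Gamma(3+4\Gamma),\qquad F(s)=R(s)Y(s)-s-2-\Gamma .
\]
Direct multiplication shows that
\begin{align*}
{\rm Re}[R(iq)Q^*]+q^2|Q|^2
&=-\Gamma+2\Gamma^2\cos q+(2\Gamma^3-4\Gamma^2)\frac{\sin q}q-6\Gamma^3\frac{1-\cos q}{q^2}\\
&=\tfrac12q^2V' .
\end{align*}
Since $Y(iq)=SQ^*/iq$, this means $qSV'=-2\,{\rm Im}\,F(iq)$. The function $F$ is analytic and $O(1/s)$ in the right half plane, so $\int F(iq)^2dq=0$. Equation (\ref{Kint}) becomes
\[
\rho^2K=\frac{\theta^2J}{6\pi},\qquad J=\int_{-i\infty}^{i\infty}\frac{ds}{2\pi i}\,F(s)F(-s).
\]
By Eq.~(\ref{reflect}),
\[
F(-s)=\frac\Gamma s-\frac{2\Gamma^2(1+\Gamma)}{s^2}-\frac{2\Gamma^3(3+4\Gamma)}{s^3}-\frac{2\Gamma^2e^sR(-s)P(s)}{s^3P(-s)} .
\]
The product of $F(s)$ with the last term is analytic and $O(s^{-2})$ to the left of the imaginary axis, and so drops out as before. Closing to the right in the other terms gives
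\[
J=-\Gamma F_0+2\Gamma^2(1+\Gamma)F_1+2\Gamma^3(3+4\Gamma)F_2 .
\]
The $F_j$ are the Taylor coefficients of $F$, which follow from Eq.~(\ref{Taylor}):
\[
F_0=-\frac{1+2\Gamma+2\Gamma^2}{2(1+\Gamma)},\qquad F_1=\frac1{4\Gamma},\qquad
F_2=\frac{4\Gamma^4+9\Gamma^3+3\Gamma^2-3\Gamma-3}{24\Gamma^2(1+\Gamma)^2}.
\]
We arrive at our central formula,
\begin{equation}\label{K}
K=\frac{\Gamma\,(3+15\Gamma+39\Gamma^2+57\Gamma^3+48\Gamma^4+16\Gamma^5)}{288\pi\rho^2(1+2\Gamma)^2}.
\end{equation}
For small $\kappa$ it gives $\rho^2K=(\kappa/192\pi)(1+\frac54\kappa^2+\cdots)$. For large $\kappa$ it gives $K\simeq\ell/72\rho$. The MSA closure thus supplies its own positive gradient coefficient at every state point.

For comparison we evaluate the same coefficient for the GED functional. For $r>0$ its direct correlation function is \cite{GED}
\[
-v\left(1+\rho\partial_\rho+\tfrac14\rho^2\partial_\rho^2\right)\int_0^1d\alpha\,h_D,
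\]
and the gradient coefficient is one sixth of its second moment. Equations (\ref{MSA}) and (\ref{Taylor}) give $\int d^3r\,r^2\rho vG=\Gamma C/3\pi$. Therefore
\begin{equation}\label{KGED}
\rho^2K_{GED}=\frac1{24}(D^2-D+2)\int_0^\Gamma\frac{C\,d\Gamma}{3\pi\theta}.
\end{equation}
At low density $K_{GED}/K\to14$, in agreement with Ref.~\cite{GED}. At the critical point $\rho^2K_{GED}=0.0390$ and $\rho^2K=0.004362$, so the ratio is still $8.9$.

\subsection{Stability at finite wave number}

Positivity of $K$ does not by itself exclude a zero of $N(k)$ at finite $k$. We therefore prove two further statements:
\begin{enumerate}
\item[(i)] If $\Gamma\le1.9$, then $M(k)>M(0)$ for all $k>0$.
\item[(ii)] If $\Gamma\ge1.9$ and $p\ge0$, then $N(k)>0$ for all $k$.
\end{enumerate}
For (i) we put $k_0=\min(4\Gamma/3,\,7/4)$ and treat $k\ge k_0$ and $k\le k_0$ separately.

For $k\ge k_0$ we take $\psi=0$ in Eq.~(\ref{M2}). Since $G$ is supported in $r\ge1$, and ${\rm sinc}\,x\le{\rm sinc}\,k_0$ for $x\ge k_0$, Eq.~(\ref{norm}) gives
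\[
M(k)-M(0)\ge\tfrac12\|G\|^2(1-{\rm sinc}\,k_0-\chi),\qquad
\chi=\frac{4\Gamma^3+2\Gamma^4}{4\Gamma^3+2\Gamma^4+3(1+\Gamma)^3}.
\]
Now $1-{\rm sinc}\,k_0\ge k_0^2/6-k_0^4/120>9k_0^2/64$. If $k_0=4\Gamma/3$, the last quantity equals $\Gamma^2/4$, which exceeds $\chi$ because $7(\Gamma-\Gamma^3)<3$. If $k_0=7/4$, it exceeds $0.430$, whereas $\chi$ increases with $\Gamma$ and $\chi(1.9)<0.423$.

For $0<k\le k_0$ we use Eq.~(\ref{Ipm}). For $q\le\pi$ the quantity $b=\tau n/E$ lies in $[0,1]$, and
\begin{equation}\label{SV}
SV=\frac{\tau(\tau^2+b^2)}{\tau^2+(\tau^2-b)^2}\ge\frac{\tau}{1+\tau^2}.
\end{equation}
For $q\le k_0$ we have $\tau\ge3/2$ and $\tau\tan(q/2)<3$, so that $b<3/4$. Then
\[
SV\le\frac{\tau^2+9/16}{\tau(\tau^2-1/2)}\le\frac{45}{28\tau}.
\]
With $c=k_0/\Gamma\le4/3$ this yields
\[
I_-\le\left(\frac{45}{28}\right)^2\frac{k^6}{180\Gamma^2}<0.0144\,c^2k_0k^3 .
\]

In $I_+$ we keep only the region $k_0/2\le q_{1,2}\le7k_0/4$, which lies below $\pi$. By Eq.~(\ref{V}), $qV$ decreases there, so
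\[
q_1q_2(V_1-V_2)^2\ge V_1V_2(q_1-q_2)^2 .
\]
On this interval Eq.~(\ref{SV}) gives $SV\ge9c/40$. The integral of $(q_1-q_2)^2$ over the retained part of ${\cal D}$ is at least $k_0k^3/3$. Hence $I_+>0.0168\,c^2k_0k^3>I_-$, which completes the proof of (i).

For (ii), the condition $p\ge0$ means $\rho Z\ge\Gamma^3/3\pi$, or equivalently $18\eta Z\ge\Gamma^3$. Taking $\psi=0$ again, we find
\[
N(k)\ge\frac{\Gamma^3}{3\pi}\left[\frac{\eta Z'}Z-\frac{\Gamma-1}2-\frac1{(1+\Gamma)^2}\right]
>\frac{\Gamma^3}{3\pi}\left[\frac{\eta Z'}{Z}-3x_0\right],
\]
where $x_0=\Gamma/6-1/8>0.19$. In terms of $x=\eta/(1-\eta)$ one has $\eta Z'/Z\ge3x$ and $\eta Z\le x+4x^2+2x^3$. If $x\le x_0$, then
\[
18\eta Z\le18x_0+72x_0^2+36x_0^3<(6x_0+\tfrac34)^3=\Gamma^3,
\]
which is a contradiction. Thus $x>x_0$ and (ii) follows.

Together, (i) and (ii) show that $N(k)>0$ for all real $k$ whenever $\partial p/\partial\rho>0$ and $p\ge0$. This covers both coexisting phases at every $T<T_c$. At the critical point $N(k)$ vanishes only at $k=0$.

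In these stable states $N$ is analytic in a strip and tends to a positive constant for large $k$. It therefore has no zeros in some narrower strip. There $S_\rho$ is the sum of a constant, a multiple of $M$, and an analytic remainder of order $|k|^{-4}$. Consequently the density correlation function $h_\rho(r)$ decays exponentially.

\subsection{Correlation lengths}

The second moment correlation length is defined by $S_\rho(k)=S_\rho(0)/(1+\xi^2k^2+\cdots)$. It equals $\xi=(K/f'')^{1/2}$, which Eqs.~(\ref{eos}) and (\ref{K}) give explicitly at every state point. For $\rho\to0$,
\begin{equation}\label{xilow}
\xi=\frac14\left(\frac{\ell}{36\pi\rho}\right)^{1/4}\left[1+\frac{\kappa\ell}8+O(\rho)\right].
\end{equation}
The leading term is the exact limiting law \cite{LF,BF}.

The true decay length $\xi_\infty$ is also correct in this limit. Let $B(y)=\int d^3r\,G^2e^{yz}$. For $|{\rm Im}\,k|\le y$, the inverse transform of $\hat G_+\hat G_-$ is bounded by $B(y)$. Hence, as long as $\kappa$ and $B$ are small, $T_k=1+O(\kappa^2+B)$ and the last term of Eq.~(\ref{M2}) is $O(B^2)$. Moreover $\alpha_0/\kappa\to1$ and $G\simeq\kappa^2e^{-\kappa r}/4\pi r$.

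For $y\le(2-\sigma)\kappa$ with fixed $\sigma>0$, we have $B=O(\kappa^3)\ll\rho$, so $N$ has no zero in that strip. On the other hand, $B(y)$ diverges as $y\uparrow2\alpha_0$. At the point where $B=4\rho$ we have $N(iy)\simeq-\rho<0$. The leading pole of $S_\rho$ is thus confined between $(2-\sigma)\kappa$ and $2\alpha_0$. This gives $2\kappa\xi_\infty\to1$, as required by Refs.~\cite{Ennis,LF}.

\section{Liquid-vapor interface}
\label{sec:int}

\subsection{Density profiles}

We place the liquid at $z\to-\infty$ and the vapor at $z\to+\infty$. Far from the interface, Eq.~(\ref{EL}) can be linearized about the bulk density. The decay of the profile is then set by the singularities of $1/N(k)$ \cite{Evans93}. We have shown that these lie at a nonzero distance from the real axis in both phases. The linearized tails are therefore exponential at every $T<T_c$.

Near $T_c$ the whole profile follows from the usual Landau expansion in $t=1-T/T_c$ \cite{RW}. By statement (i), the only soft density mode is at $k=0$. Repeated differentiation of Eq.~(\ref{Phi}) produces only convolutions with $G$ and further factors $T_k^{-1}$, so the higher vertices also have gradient expansions. Gradients are of order $t^{1/2}$. Up to relative corrections of order $t$, the excess grand potential density is therefore $\omega(\rho)+\frac12K(\rho)\rho'^2$, with $\omega=f-\mu\rho+p$.

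Let $\Delta=(\rho_l-\rho_v)/2$ and $\rho=(\rho_l+\rho_v)/2+\Delta\,y$. At coexistence,
\[
\omega=\frac{f^{(4)}\Delta^4}{24}(1-y^2)^2\left[1+\frac{f^{(5)}}{5f^{(4)}}\Delta\,y+O(t)\right],
\]
where the derivatives are taken at the critical point. The first integral $\frac12K\rho'^2=\omega$ becomes
\begin{equation}
\frac{dy}{dz}=-\frac{(1-y^2)(1+\zeta y)}{2\xi},\qquad
\xi^2=\frac{3K}{f^{(4)}\Delta^2},\qquad
\zeta=\frac\Delta2\left(\frac{f^{(5)}}{5f^{(4)}}-\frac{K'}K\right).
\end{equation}
Its solution is
\begin{equation}\label{profile}
y=-\tanh X+\zeta\,\frac{\ln\cosh X}{\cosh^2X}+O(t),\qquad X=\frac z{2\xi}.
\end{equation}

All coefficients follow from Eqs.~(\ref{eos}) and (\ref{K}). Write $N_0=\rho^2f''$. At the critical point,
\[
\rho^4f^{(4)}=D^2N_0=2.005\times10^{-3},\qquad
\rho^5f^{(5)}=(D^3-9D^2)N_0=-5.43\,\rho^4f^{(4)},
\]
and $\rho K'/K=-1.234$. On the critical isochore, $N_0=-t\,D(\theta\Gamma^3/\pi)=-0.01632\,t$. With $\Delta^2=-6f''/f^{(4)}$ we obtain
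\begin{equation}\label{amps}
\Delta=6.99\,\rho_c\,t^{1/2},\qquad \xi=0.366\,a\,t^{-1/2},\qquad \zeta=0.52\,t^{1/2}.
\end{equation}
The interfacial width, defined as in Ref.~\cite{GED}, is
\[
\delta=\frac{\rho_l-\rho_v}{|\rho'(0)|}=4\xi=1.46\,a\,t^{-1/2}.
\]
Since $\zeta>0$, the profile approaches the vapor more slowly than the liquid, with $\xi_v/\xi_l=1+1.04\,t^{1/2}+O(t)$. GED saw a tendency of this kind in their numerical profile closest to $T_c$. Equation (\ref{profile}) gives its form and size in the present theory.

\subsection{Surface tension}

Near $T_c$ the surface tension is $\int K\rho'^2dz$. The term in $\zeta$ does not contribute at first order, so the integral equals $2K\Delta^2/3\xi$. Restoring units,
\begin{equation}\label{gamma}
\frac{\gamma a^2}{k_BT_c}=0.388\,t^{3/2}\,[1+O(t)].
\end{equation}
At a given equation of state, both $\gamma$ and $\delta$ are proportional to $K^{1/2}$. By Eq.~(\ref{KGED}), the MSA version of the GED functional has amplitudes larger by a factor $3.0$. This factor is due solely to the use of homogeneous pair correlations.

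Away from $T_c$ the variational structure supplies a bound. Let $\tilde H$ be any symmetric kernel that vanishes in the core and satisfies $1+\tilde H>0$. Concavity of $\Psi$ gives
\begin{equation}\label{dual}
\Phi\le\tfrac12{\rm Tr}(\tilde HA)+\tfrac12{\rm Tr}[\tilde H-\ln(1+\tilde H)],
\end{equation}
with equality for $\tilde H=H$. The first trace involves only the known part (\ref{constraint}) of $A$.

Take as a trial density a stack of thick, uniform slabs of the two coexisting phases. Let $\tilde H$ equal $-G$ of the respective phase within each slab, and zero between different slabs. The function $x-\ln(1+x)$ is convex, so by Jensen's trace inequality the second term of Eq.~(\ref{dual}) is at most its bulk value.

The first term differs from its bulk value by the pairs that the slab faces cut. As in Fowler's estimate for simple liquids \cite{RW}, each face contributes, per unit area,
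\[
\frac14\int d^3r\,|z|\,\rho vG=\frac{\rho\ell}8\int d^3r\,G=\frac{\rho\ell}8 ,
\]
where the last step uses perfect screening, $S(0)=0$. The bulk terms add up to $f_{el}$. Each interface has one liquid and one vapor face, so at every $T<T_c$
\begin{equation}\label{bound}
\gamma\le\frac{e^2(\rho_l+\rho_v)}{8\epsilon}.
\end{equation}
At $T/T_c=0.6$, Eq.~(\ref{eos}) gives $\rho_la^3\simeq0.235$ and a negligible vapor density. The bound on $\gamma a^2/k_BT_c$ is then about $0.37$, compared with a value of about $0.6$ for the Lennard-Jones fluid \cite{GED,RW}. Within the present theory, the low reduced tension noted by GED thus follows without solving for the profile.

\section{Summary and discussion}
\label{sec:sum}

We have evaluated the coupling-constant formula for the RPM with the MSA pair correlations of the inhomogeneous fluid. The results are as follows.

\begin{enumerate}
\item The functional is uniquely defined by Eq.~(\ref{Phi}). It has the MSA equation of state, and its Euler-Lagrange equation (\ref{EL}) contains no coupling-constant integration.

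\item The direct correlation function decays exponentially at all state points. In every stable noncritical state, so do the density correlations and the linearized tails of the profile.

\item The low-density limits of both $\xi$ and $\xi_\infty$ are exact. Together with item 2, this resolves the two difficulties of Ref.~\cite{GED} without changing the phase diagram.

\item The gradient coefficient, and with it $\xi$, is known in closed form at all densities and temperatures [Eq.~(\ref{K})].

\item The near-critical profile, including its asymmetry, and the surface tension are given by Eqs.~(\ref{profile})--(\ref{gamma}). The bound (\ref{bound}) holds at all temperatures.
\end{enumerate}

These are statements about the functional, which remains an approximation to the RPM. It neglects ion pairing as well as critical and capillary fluctuations, and it inherits the poor critical point of the MSA. We therefore do not claim better numerical agreement with simulations than Refs.~\cite{AW,BC,Cheng}. The local treatment of the hard spheres is harmless near $T_c$, where their low-density gradient coefficient $-2\pi/15$ is $2\%$ of $K$. It will matter in the dense liquid.

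The near-critical results are terms of a Landau expansion whose convergence we have not studied. We have also neither computed the full profile at low temperature nor proved that a minimizing profile exists there. In particular, it remains open whether the reversed asymmetry found by GED at low temperature survives. Settling this requires a numerical solution of Eqs.~(\ref{OZ}), (\ref{closure}), and (\ref{EL}), for which the results above provide analytic checks. Since the functional needs no reference fluid, the same equations can be applied to wetting at neutral walls.

\begin{thebibliography}{99}
\bibitem{GT} M.~M.~Telo da Gama, R.~Evans, and T.~J.~Sluckin, Mol. Phys. {\bf 41}, 1355 (1980).
\bibitem{WL} E.~Waisman and J.~L.~Lebowitz, J. Chem. Phys. {\bf 56}, 3086 (1972); {\bf 56}, 3093 (1972).
\bibitem{Blum} L.~Blum, Mol. Phys. {\bf 30}, 1529 (1975).
\bibitem{GED} B.~Groh, R.~Evans, and S.~Dietrich, Phys. Rev. E {\bf 57}, 6944 (1998); arXiv:cond-mat/9710335.
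\bibitem{LF} B.~P.~Lee and M.~E.~Fisher, Phys. Rev. Lett. {\bf 76}, 2906 (1996).
\bibitem{BF} S.~Bekiranov and M.~E.~Fisher, Phys. Rev. E {\bf 59}, 492 (1999).
\bibitem{WS} V.~C.~Weiss and W.~Schr\"oer, J. Phys.: Condens. Matter {\bf 12}, 2637 (2000).
\bibitem{PSP} A.~Patrykiejew, S.~Soko{\l}owski, and O.~Pizio, arXiv:1106.3236.
\bibitem{Gillespie} D.~Gillespie, W.~Nonner, and R.~S.~Eisenberg, Phys. Rev. E {\bf 68}, 031503 (2003).
\bibitem{FM} D.~Frydel and M.~Ma, arXiv:1507.08528.
\bibitem{AW} N.~R.~Agrawal and R.~Wang, Phys. Rev. Lett. {\bf 129}, 228001 (2022).
\bibitem{sim} M.~Gonz\'alez-Melchor, J.~Alejandre, and F.~Bresme, Phys. Rev. Lett. {\bf 90}, 135506 (2003).
\bibitem{BC} A.~T.~Bui and S.~J.~Cox, Phys. Rev. Lett. {\bf 134}, 148001 (2025).
\bibitem{Cheng} B.~Cheng, arXiv:2611.28501.
\bibitem{AC} H.~C.~Andersen and D.~Chandler, J. Chem. Phys. {\bf 57}, 1918 (1972).
\bibitem{Pastore} G.~Pastore, O.~Akinlade, F.~Matthews, and Z.~Badirkhan, Phys. Rev. E {\bf 57}, 460 (1998).
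\bibitem{BHL} L.~Blum, J.~Hernando, and J.~L.~Lebowitz, J. Phys. Chem. {\bf 87}, 2825 (1983).
\bibitem{Frusawa} H.~Frusawa, arXiv:2004.09994.
\bibitem{Ennis} J.~Ennis, R.~Kjellander, and D.~J.~Mitchell, J. Chem. Phys. {\bf 102}, 975 (1995).
\bibitem{Evans93} R.~Evans, J.~R.~Henderson, D.~C.~Hoyle, A.~O.~Parry, and Z.~A.~Sabeur, Mol. Phys. {\bf 80}, 755 (1993).
\bibitem{RW} J.~S.~Rowlinson and B.~Widom, {\it Molecular Theory of Capillarity} (Clarendon, Oxford, 1982).
\end{thebibliography}

\end{document}
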